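\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Pol}{\mathsf{Pol}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sk}{\ast^{K}}
\newcommand{\sg}{\ast^{G}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{A short proof of the equivalence of\\ Kontsevich and Gutt star-products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G.~Dito proved that, on the dual of a finite-dimensional Lie algebra, an
exponential of wheel operators intertwines the star-products of Gutt and
Kontsevich. We deduce his formula from one observation about oriented paths in
Kontsevich graphs. The proof needs no Hochschild differential, no
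Campbell--Hausdorff series, and no value of a weight beyond first order.
A separate elementary computation evaluates the coefficients.
\end{abstract}

\section{Introduction}

Star-products were introduced in \cite{BFFLS} to describe quantization as a
deformation of the algebra of functions on a Poisson manifold. The dual $\g^*$
of a Lie algebra carries two natural ones. The first, due to S.~Gutt \cite{Gu},
comes from the enveloping algebra of $\g$. The second is a special case of the
formula found by M.~Kontsevich \cite{Ko} for an arbitrary Poisson structure
on~$\R^d$.

The two products agree when $\g$ is nilpotent, by work of D.~Arnal \cite{Ar}
and V.~Kathotia \cite{Ka}. For general $\g$, G.~Dito \cite[Theorem~3]{Di} showed
that they are intertwined by an exponential of traces of powers of the adjoint
map, whose coefficients are the weights of certain wheel graphs. The equivalence
was also proved by D.~Arnal, N.~Ben~Amar and M.~Masmoudi \cite{ABM}, using a
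cohomology of graphs.

Three earlier arguments are close to ours. Kontsevich \cite[\S8.3]{Ko} maps the
enveloping algebra to his star-product algebra and identifies this map on the
powers of a linear function. He computes these powers with graphs having many
vertices on the real line, averaging over their positions, so his coefficients
are given by other integrals than Dito's. Dito constructs the equivalence
abstractly, by a recurrence on Hochschild cochains and a uniqueness statement
based on the Campbell--Hausdorff formula. He then determines the products
$X\sk X^k$, $X\in\g$, by splitting graphs into indecomposable pieces and
classifying these, and finally solves the recurrence. The shortest proof we know
is that of G.~Felder and T.~Willwacher \cite[Appendix~F]{FW}. They conjugate
Kontsevich's product by the Duflo operator and compare the result with Gutt's
product on all pairs $(X^k,Y)$. This requires the Bernoulli expansion of Gutt's
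product, three families of graphs, and the weights of two of these families.
The weights come from a Stokes argument and from the cyclic invariance theorem
of G.~Felder and B.~Shoikhet \cite{FS}.

We give a proof in which Gutt's product is never expanded and none of these
weights is evaluated. From Kontsevich we take the use of the enveloping algebra,
and from Dito the reduction to $X\sk X^k$. The simplification comes from
following the edges of a graph backwards from the linear function $X$. There is
never a choice to make, and a graph whose weight is not zero is traversed
entirely. This leaves one graph in each order, both for $X\sk X^k$ and for
$X\sk Y$. Dito's formula then follows by differentiating one exponential.
The only results we assume are Kontsevich's theorem that his formula defines a
star-product and the Poincar\'e--Birkhoff--Witt theorem. Both are already needed
to speak of the two star-products.

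Sections~2 and~3 contain the definitions, and Section~4 the proof. In
Section~4.1, which the proof does not use, we compute the weights of the wheels
by a change of variables and an integration in polar coordinates. Their values
are known: the resulting Duflo form of the equivalence follows from \cite{Ko}
and a vanishing theorem of B.~Shoikhet \cite{Sh}; see also \cite{BA,CFR,FW}.

\section{Kontsevich star-product}

We use the normalizations of \cite{Di}. Let
$\Pi(f,g)=\sum\Pi^{ij}\partial_if\,\partial_jg$ be a Poisson bracket on $\R^d$.

A graph in $G_r$ has vertices $1,\dots,r,L,R$ and $2r$ oriented edges. Two edges,
labeled $i_k$ and $j_k$, leave each vertex $k\in\{1,\dots,r\}$. Their endpoints
differ from each other and from $k$. The bidifferential operator
$\B_\Gamma(f,g)$ of $\Gamma\in G_r$ is formed as follows. Place $\Pi^{i_kj_k}$
at the vertex $k$, $f$ at $L$ and $g$ at $R$. Let each edge differentiate the
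function at its endpoint, in the direction given by its label. Multiply the
results, and sum over all values $1,\dots,d$ of the labels.

Let $\HH_r$ be the space of $r$ distinct points $z_1,\dots,z_r$ of the upper
half-plane $\HH$, with its complex orientation. Put the vertex $k$ at $z_k$,
$L$ at $0$ and $R$ at~$1$. An edge $e$ from $z$ to $z'$ carries the $1$-form
$d\phi_e=d\phi(z,z')$, where
\begin{equation}\label{angle}
\phi(z,z')=\arg\bigl((z-z')(z-\bar z')\bigr).
\end{equation}
This angle is invariant under the maps $z\mapsto az+b$, with $a>0$ and $b\in\R$,
applied to both points. The form and the weight of $\Gamma$ are
\[
\omega_\Gamma=\bigwedge_{k=1}^r\bigl(d\phi_{i_k}\wedge d\phi_{j_k}\bigr),
\qquad
w(\Gamma)=\frac{1}{r!\,(2\pi)^{2r}}\int_{\HH_r}\omega_\Gamma .
\]

\begin{theorem}[Kontsevich \cite{Ko}]\label{kont}
These integrals converge absolutely, and
\[
f\sk g=fg+\sum_{r\ge1}\hbar^rC_r(f,g),
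\qquad C_r=\sum_{\Gamma\in G_r}w(\Gamma)\B_\Gamma,
\]
is an associative product on $C^\infty(\R^d)[[\hbar]]$, with unit $1$ and with
$C_1=\Pi$.
\end{theorem}

The term $w(\Gamma)\B_\Gamma$ does not depend on the labeling. Indeed, a
permutation of $1,\dots,r$ changes neither factor, and an exchange of $i_k$ with
$j_k$ changes the sign of both.

\section{Gutt star-product on $\g^*$}

From now on $\g$ is a real Lie algebra with basis $x^1,\dots,x^d$. We view its
elements as linear functions on $\g^*\simeq\R^d$ and take $\Pi^{ij}=[x^i,x^j]$.
Thus $\Pi(X,Y)=[X,Y]$ for $X,Y\in\g$. By polarization, the powers $X^k$, with
$X\in\g$ and $k\ge0$, span the space $\Pol$ of polynomials on $\g^*$.

Let $\U_\hbar$ be the quotient of the tensor algebra $T(\g)[\hbar]$ by the
relations
\[
X\cdot Y-Y\cdot X=2\hbar[X,Y],\qquad X,Y\in\g .
\]
The symmetrization $\sigma\colon\Pol[\hbar]\to\U_\hbar$ is the
$\R[\hbar]$-linear map sending $X^k$ to the $k$-th power of $X$ in $\U_\hbar$.
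It is bijective by the Poincar\'e--Birkhoff--Witt theorem. Gutt's product
\cite{Gu} is the star-product given on polynomials by
\begin{equation}\label{gutt}
\sigma(f\sg g)=\sigma(f)\cdot\sigma(g).
\end{equation}
This fixes it on smooth functions, since a bidifferential operator is determined
by its values on polynomials. The relations of $\U_\hbar$ are homogeneous when
$\hbar$ has degree one. So (\ref{gutt}) is the product transported from the
ordinary enveloping algebra, with a factor $(2\hbar)^r$ on the part that lowers
the degree by~$r$, which is how it is written in \cite{Di}.

\section{Equivalence}

For $r\ge2$, the \emph{wheel} $W_r\in G_r$ is the graph whose edges
$j_1,\dots,j_r$ form the cycle $1\to2\to\dots\to r\to1$, whose edge $i_1$ ends
at $L$, and whose edges $i_2,\dots,i_r$ end at $R$. It is the graph
$\Gamma_1^{(r)}$ of \cite{Di}. Since $\partial_m\Pi^{ij}$ is the $(m,j)$ entry
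of the matrix of $\ad_{x^i}$, summing over $j_1,\dots,j_r$ gives
\begin{equation}\label{wheel}
\B_{W_r}(f,g)=\sum_{i_1,\dots,i_r}\Tr(\ad_{x^{i_1}}\cdots\ad_{x^{i_r}})\,
\partial_{i_1}f\;\partial_{i_2}\cdots\partial_{i_r}g .
\end{equation}

We begin with a dimension argument of the kind used in \cite{Ko}.

\begin{lemma}\label{path}
If $\Gamma\in G_r$ and $\omega_\Gamma\neq0$, then an oriented path leads from
each of the vertices $1,\dots,r$ to $L$.
\end{lemma}

\begin{proof}
Let $A\subset\{1,\dots,r\}$ be the set of vertices with no such path, and
suppose that it is not empty. The $2|A|$ edges starting in $A$ end in
$A\cup\{R\}$. Their angles therefore depend only on the $2|A|$ real coordinates
of the points $z_k$, $k\in A$. These angles are invariant under the dilations
centered at $R$, whose generating vector field vanishes nowhere. Hence their
differentials are linearly dependent at every point, and $\omega_\Gamma=0$.
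\end{proof}

\begin{lemma}\label{key}
Let $X\in\g$, and let $g$ be either a linear function or a power of $X$. Then
\[
C_r(X,g)=2^r\,r!\,w(W_r)\,\B_{W_r}(X,g),\qquad r\ge2 .
\]
\end{lemma}

\begin{proof}
Let $\Gamma\in G_r$ satisfy $w(\Gamma)\B_\Gamma(X,g)\neq0$. As $X$ and the
$\Pi^{ij}$ are linear, no vertex other than $R$ receives two edges. So there is
only one way to follow edges backwards from $L$, and by Lemma~\ref{path} it
visits all of $1,\dots,r$. After relabeling, $\Gamma$ contains the path
\[
2\to3\to\dots\to r\to1\to L .
\]
One more edge leaves each numbered vertex. It can only end at $R$ or at $2$,
since every other vertex already receives an edge.

Suppose that the remaining edge of the vertex $1$ ends at $R$. If $g=X^k$, then
the skew-symmetric indices $i_1,j_1$ are contracted with
$\partial_{i_1}X\,\partial_{j_1}X$, which gives zero. If $g$ is linear, we also
get zero: the remaining edge of the vertex $2$ cannot be a loop, so it too ends
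at $R$, and $g$ is differentiated twice.

Hence the remaining edge of the vertex $1$ ends at $2$, and all the others must
end at $R$. Thus $\Gamma$ is a relabeling of $W_r$. The $2^rr!$ relabelings are
distinct, because the numbered vertices lie at different distances from $L$,
and they contribute equally.
\end{proof}

\begin{theorem}[Dito \cite{Di}]\label{main}
Let $\g$ be a finite-dimensional real Lie algebra, and set
\begin{gather*}
D_r=\sum_{i_1,\dots,i_r}\Tr(\ad_{x^{i_1}}\cdots\ad_{x^{i_r}})\,
\partial_{i_1}\cdots\partial_{i_r},\\
\rho=\exp\Bigl(\sum_{r\ge2}(2\hbar)^r(r-1)!\,w(W_r)\,D_r\Bigr).
\end{gather*}
Then $\rho(f\sg g)=\rho(f)\sk\rho(g)$ for all $f,g\in C^\infty(\g^*)$.
\end{theorem}

\begin{proof}
Let $X,Y\in\g$. By (\ref{wheel}), $\B_{W_r}(X,Y)$ equals $\Tr(\ad_X\ad_Y)$ for
$r=2$ and vanishes for $r>2$. It is symmetric in both cases, so
Lemma~\ref{key} gives
\[
X\sk Y-Y\sk X=2\hbar[X,Y].
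\]
Hence there is a morphism of unital $\R[\hbar]$-algebras
$\Phi\colon\U_\hbar\to(C^\infty(\g^*)[[\hbar]],\sk)$ which is the identity
on~$\g$. We claim that $\rho=\Phi\circ\sigma$ on polynomials.

Fix $X\in\g$, let $t$ be a formal variable, and consider the scalar series
\[
s(t)=\sum_{r\ge2}(2\hbar)^r(r-1)!\,w(W_r)\Tr(\ad_X^r)\,t^r .
\]
The definition of $\rho$ gives $\rho(e^{tX})=e^{s(t)}e^{tX}$. Lemma~\ref{key},
Eq.~(\ref{wheel}) and $\Pi(X,X^k)=0$ give $X\sk e^{tX}=(X+s'(t))\,e^{tX}$.
Therefore
\[
\frac{d}{dt}\,\rho(e^{tX})=X\sk\rho(e^{tX}),
\]
that is, $\rho(X^{k+1})=X\sk\rho(X^k)$ for all $k\ge0$. Since $\rho(1)=1$, we
obtain
\[
\rho(X^k)=X\sk\cdots\sk X=\Phi(\sigma(X^k)).
\]
The powers span $\Pol$, so the claim holds.

By (\ref{gutt}) and the claim, $\rho(f\sg g)=\rho(f)\sk\rho(g)$ for polynomials
$f$ and $g$. At each order in $\hbar$ both sides are bidifferential operators,
so the identity holds for all smooth functions.
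\end{proof}

The operator $D_r$ has constant coefficients and symbol $\Tr(\ad_X^r)$, which
is zero when $\g$ is nilpotent. We recover the result of \cite{Ar,Ka}.

\begin{corollary}
If $\g$ is nilpotent, then $\sk$ and $\sg$ are equal.
\end{corollary}

\subsection{Weights of the wheels}

The proof of Theorem~\ref{main} is complete, and we now evaluate its
coefficients. Write $B_r(y)$ for the Bernoulli polynomials and $B_r=B_r(0)$ for
the Bernoulli numbers. As in \cite[Appendices~B and~E]{FW}, two graphs are
involved, a wheel and a chain. Our first step uses the symmetry of the angle
that underlies \cite{FS}. The second obtains without Stokes' theorem a recursion
attributed in \cite{FW} to C.~Torossian.

\begin{lemma}\label{weight}
For $r\ge2$, we have $w(W_r)=-B_r/\bigl(2\,(r!)^2\bigr)$.
\end{lemma}

\begin{proof}
Translate so that $L$ is at $-1$ and $R$ is at $0$. With $z_{r+1}=z_1$, put
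\[
\lambda=d\phi(z_1,-1),\qquad
\alpha_k=d\phi(z_k,0)=2\,d\arg z_k,\qquad
\beta_k=d\phi(z_k,z_{k+1}),
\]
and $\Omega=\bigwedge_{k=2}^r(\alpha_k\wedge\beta_k)$. Let $P_r$ be the chain
obtained from $W_r$ by redirecting the edge $j_1$ to $R$. Then
\[
\omega_{W_r}=\lambda\wedge\beta_1\wedge\Omega,\qquad
\omega_{P_r}=\lambda\wedge\alpha_1\wedge\Omega .
\]

\noindent\textit{i) The wheel weighs half as much as the chain.}
The inversion $\iota(z)=1/\bar z$ preserves $\HH$, $\arg z$ and the point $-1$.
Acting on all the $z_k$, it multiplies the orientation of $\HH_r$ by $(-1)^r$.
From (\ref{angle}) we get $\phi(\iota z,\iota z')=2\arg z-\phi(z,z')$, so
\[
\iota^*\alpha_k=\alpha_k,\qquad
\iota^*\beta_k=\alpha_k-\beta_k,\qquad
\iota^*\lambda=\alpha_1-\lambda .
\]
The form $\alpha_1\wedge\beta_1\wedge\Omega$ vanishes by Lemma~\ref{path}, since
its graph has no edge to $L$. Hence
\[
\iota^*\omega_{W_r}
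=(-1)^{r-1}(\alpha_1-\lambda)\wedge(\alpha_1-\beta_1)\wedge\Omega
=(-1)^r(\omega_{P_r}-\omega_{W_r}).
\]
Integration gives $w(W_r)=w(P_r)-w(W_r)$.

\medskip
\noindent\textit{ii) The weight of the chain.}
Fix $z'\ne0$ with argument $\pi y$, $0<y\le1$, and write $z=ue^{i\pi x}$ with
$0<x<1$ and $x\ne y$. As $u$ runs from $0$ to $\infty$, the points $z-z'$ and
$z-\bar z'$ describe half-lines avoiding $0$. Their arguments thus vary
monotonically, by less than $\pi$ in absolute value. The change of
$\arg(z-\bar z')$ is $\pi(x+y-1)$. That of $\arg(z-z')$ is $\pi(x-y+1)$ if
$x<y$, and $\pi(x-y-1)$ if $x>y$. So $\phi(z,z')$ changes by $2\pi x$ in the
first case and by $2\pi(x-1)$ in the second. Since $d\phi(z,0)=2\pi\,dx$, we
find for any polynomial $p$
\[
\frac1{(2\pi)^2}\int_{z\in\HH}p(x)\,d\phi(z,z')\wedge d\phi(z,0)
=\int_0^1x\,p(x)\,dx-\int_y^1p(x)\,dx .
\]
Call the right-hand side $(Tp)(y)$. It is the primitive of $p$ with mean zero
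on $[0,1]$, so $(T^m1)(y)=B_m(y)/m!$.

Now integrate
$\omega_{P_r}=(-1)^{r-1}\lambda\wedge\alpha_1\wedge
\bigwedge_{k=2}^r(\beta_k\wedge\alpha_k)$
over $z_2,\dots,z_r,z_1$, in this order. Each variable, when its turn comes,
occurs in just one of the remaining pairs of $1$-forms, and its integration
applies $T$ once. In the last step $z'=-1$, so $y=1$. As $B_r(1)=(-1)^rB_r$, we
get
\[
r!\,w(P_r)=(-1)^{r-1}(T^r1)(1)=-B_r/r! .
\]
Together with i), this proves the lemma.
\end{proof}

For $r=2$ we find $-1/48$, the value obtained by residues in \cite{Di}. From
Lemma~\ref{weight} and the expansion
$\log\frac{\sinh(x/2)}{x/2}=\sum_{r\ge2}\frac{B_r}{r\cdot r!}\,x^r$, we see that
$\rho$ is the inverse of the Duflo operator:

\begin{corollary}
The equivalence $\rho$ is the operator with constant coefficients whose
symbol is
\[
X\longmapsto
\det\Bigl(\frac{\hbar\ad_X}{\sinh(\hbar\ad_X)}\Bigr)^{1/2},\qquad X\in\g .
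\]
\end{corollary}

\subsection{Remarks}

Apart from Theorem~\ref{kont}, the proof of Theorem~\ref{main} uses only one
property of the angle $\phi$, its invariance under the maps $z\mapsto az+b$.
It therefore applies to any other angle function with this invariance for which
Theorem~\ref{kont} holds, with the corresponding weights $w(W_r)$. The explicit
expression (\ref{angle}) is needed only in Lemma~\ref{weight}.

One need not know in advance that (\ref{gutt}) is given by bidifferential
operators. The proof shows that on polynomials $f\sg g$ equals
$\rho^{-1}(\rho(f)\sk\rho(g))$, and this expression is bidifferential at each
order in $\hbar$.

\end{document}
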